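\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{thmnonum}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rem}{Remark}

\newcommand{\SL}{{\rm SL}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}

\begin{document}

\title[Orthogonal bases]{On recognizing lattices with an orthogonal basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orthogonality decision problem asks whether a given Euclidean lattice has
a basis of pairwise orthogonal vectors. Chandrasekaran, Gandikota and
Grigorescu left open whether it is $\NP$-complete. We prove that it lies in
$\NP \cap \coNP$, so it is not $\NP$-hard unless $\NP = \coNP$. We also reduce
the task of finding an orthogonal basis in rank $n$ to that of finding an
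orthonormal basis in a rotation of $\Z^{4n}$. Finally, we show that an integral
lattice of odd determinant has an orthogonal basis exactly when its theta
series has no zero in the upper half plane, and we deduce an extension of
Elkies' characterization of $\Z^{n}$ to such lattices.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

In 1995, Noam Elkies \cite{Elkies} discovered that a single vector is enough to
prove that a unimodular lattice is not $\Z^{n}$. Let $L$ be a lattice that
spans an $n$-dimensional Euclidean space $V$, and write $x^{2} = x \cdot x$ for
the \emph{norm} of a vector $x$. The dual lattice is
\[
  L^{*} = \{ y \in V : x \cdot y \in \Z \text{ for all } x \in L \}.
\]
We call $L$ \emph{integral} if $L \subseteq L^{*}$, and \emph{unimodular} if
$L = L^{*}$. When $L$ is integral, the order of $L^{*}/L$ is the determinant
$\det L$ of a Gram matrix, and we call the exponent of $L^{*}/L$ the
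\emph{level} of $L$. A \emph{characteristic vector} of $L$ is a
$\xi \in L^{*}$ with
\[
  \xi \cdot x \equiv x^{2} \pmod{2} \quad \text{for all } x \in L.
\]
These vectors form a coset of $2L^{*}$, and we let $\mu(L)$ be the least of
their norms. For example, the characteristic vectors of $\Z^{n}$ are the
vectors with odd coordinates, so $\mu(\Z^{n}) = n$. Elkies' result is the
following converse.

\begin{thmnonum}[Elkies \cite{Elkies}]
If $L$ is a unimodular lattice of rank $n$ with $\mu(L) \geq n$, then $L$ is
isometric to $\Z^{n}$.
\end{thmnonum}

An \emph{orthogonal basis} of $L$ is a $\Z$-basis whose vectors are pairwise
orthogonal, with no condition on their lengths. The shortest and closest vector
problems become trivial once such a basis is known. The \emph{orthogonality
decision problem} is to determine, from a rational Gram matrix for $L$, whether
one exists. Chandrasekaran, Gandikota and Grigorescu \cite{CGG} solve it in
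polynomial time for the lattices built from binary and ternary codes by
Construction A. They point out that the general problem ``is not known to be
either NP-complete or in P.''

More is known about orthonormal bases, that is, about recognizing $\Z^{n}$.
Lenstra and Silverberg \cite{LS} do this in polynomial time when enough
symmetries are supplied, and Bennett, Ganju, Peetathawatchai and
Stephens-Davidowitz \cite{BGPS} study the search problem and base cryptography
on its hardness. In \cite{Hunk}, Hunkenschr\"oder uses Elkies' theorem to place
the recognition of $\Z^{n}$ in $\NP \cap \coNP$. Bennett and Fridberg \cite{BF}
have recently given a $\coNP$ protocol for isomorphism within a wider class of
unimodular lattices.

These results do not cover orthogonal bases in lattices that are not
unimodular. The theorem of Haviv and Regev \cite{HR} that lattice isomorphism
lies in $\mathsf{SZK}$ does not apply directly either, because there is no
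single lattice with which to compare $L$. The norms of the basis vectors are
unknown, and even the genus does not determine them: the forms
$X^{2} + 14Y^{2}$ and $2X^{2} + 7Y^{2}$ lie in the same genus.

Hunkenschr\"oder ends his paper with the remark that ``being able to detect
orthonormal, or even orthogonal bases is an interesting open problem.'' We will
show that orthogonal bases are no harder to find than orthonormal ones, rule
out $\NP$-hardness unless $\NP = \coNP$, and characterize the lattices of odd
determinant with an orthogonal basis by means of their theta series. We do not
decide whether either problem can be solved in polynomial time.

\section{Certifying and finding orthogonal bases}

Multiplying a Gram matrix by a positive integer has no effect on the existence
of an orthogonal basis, so we may assume that the input is an integral lattice.
Our main result answers the question about hardness from \cite{CGG}.

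\begin{thm}
\label{conp}
The orthogonality decision problem lies in $\NP \cap \coNP$. In particular, it
is not $\NP$-hard, even under Turing reductions, unless $\NP = \coNP$.
\end{thm}

The certificate for a negative answer consists of two integers and one vector
in a unimodular lattice of rank $4n$. We build this lattice in two steps.
First, set $K = L$, and as long as the level $N'$ of $K$ is a multiple of $4$,
make the replacement
\begin{equation}
\label{step}
  K \longmapsto K + \tfrac{N'}{2} K^{*}.
\end{equation}
This process ends with an integral lattice $K \supseteq L$ whose level $N'$ is
not a multiple of $4$. Second, choose integers $a$ and $b$ with
\begin{equation}
\label{ab}
  a^{2} + b^{2} + 1 \equiv 0 \pmod{N'},
\end{equation}
and let $U = U(L,a,b)$ be the set of $(x_{1},x_{2},x_{3},x_{4}) \in (K^{*})^{4}$
that satisfy
\begin{equation}
\label{glue}
  x_{3} \equiv a x_{1} + b x_{2} \pmod{K}, \qquad
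  x_{4} \equiv b x_{1} - a x_{2} \pmod{K}.
\end{equation}
We will see in Lemma~\ref{construct} that $a$ and $b$ exist and that $U$ is a
unimodular lattice in $V^{4}$.

\begin{rem}
The idea of gluing four copies of a lattice is not new. It is the analogue of
Zarhin's trick for abelian varieties \cite{Zarhin}, and Owens and Strle
(Proposition 3.1 of \cite{OS}) combine it with Elkies' theorem to bound
$\mu(L)$. They work one prime at a time with chosen generators of $L^{*}/L$.
The version above needs no factorization and makes no choices inside $L$. As a
result it respects every orthogonal decomposition of $L$, whether or not we
know that decomposition.
\end{rem}

We say that a line $\ell \subseteq V$ \emph{splits} $L$ if
$L = (L \cap \ell) \oplus (L \cap \ell^{\perp})$.

\begin{thm}
\label{criterion}
Let $L$ be an integral lattice of rank $n$, and let $U = U(L,a,b)$ for any
solution of \eqref{ab}. Then $L$ has an orthogonal basis if and only if both of
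the following hold.
\begin{enumerate}
\item The lattice $U$ has no characteristic vector of norm less than $4n$.
\item For every $(u_{1},u_{2},u_{3},u_{4}) \in U$ of norm $1$, the vectors
$u_{1}, \ldots, u_{4}$ span a line that splits $L$.
\end{enumerate}
\end{thm}

{\bf Example.}
Neither condition can be dropped. If $L = E_{8}$, then $U = E_{8}^{4}$ has no
vectors of norm $1$, so (2) holds and (1) fails. Next, let $L$ have a basis
$v_{1}, v_{2}$ with Gram matrix
\begin{equation}
\label{eleven}
  \left[ \begin{matrix} 3 & 1 \\ 1 & 4 \end{matrix} \right].
\end{equation}
Here $K = L$ and $N' = 11$, and we can take $(a,b) = (1,3)$. The lattice $U$ is
unimodular of rank $8$ and has a vector of norm $3$, so $U \cong \Z^{8}$ and
(1) holds. In terms of the dual basis we have $v_{1} = 3v_{1}^{*} + v_{2}^{*}$,
so $U$ contains $(v_{1}^{*}, 0, v_{1}^{*}, -v_{2}^{*})$. This vector has norm
$\frac{4}{11} + \frac{4}{11} + \frac{3}{11} = 1$ and its components span a
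plane. It certifies that $L$ has no orthogonal basis.

The same criterion compares the two search problems. By a \emph{solver for
$\Z^{m}$} we mean a subroutine that takes a Gram matrix of rank $m$ and returns
an orthonormal basis whenever the lattice is isometric to $\Z^{m}$. On other
inputs it may return anything.

\begin{thm}
\label{search}
There is a randomized algorithm which, given a rational Gram matrix for a
lattice $L$ of rank $n$, either returns an orthogonal basis of $L$ or correctly
reports that there is none. It makes one call to a solver for $\Z^{4n}$, and
otherwise runs in expected polynomial time.
\end{thm}

Every orthogonal basis of $\Z^{n}$ is orthonormal, so there is a trivial
reduction in the other direction. Thus the problems of finding orthogonal and
orthonormal bases are equivalent under randomized polynomial time reductions.
Since the rank is multiplied by $4$, Theorem~\ref{search} does not improve the
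known exponential running times.

\section{Theta series without zeros}

Theorem~\ref{criterion} applies Elkies' theorem to an auxiliary lattice. It is
natural to ask for a criterion that stays in rank $n$. Elkies' proof rests on
the theta series
\[
  \theta_{L}(z) = \sum_{x \in L} q^{x^{2}}, \quad q = e^{2 \pi i z},
\]
which is holomorphic on the upper half plane $\H$. If $L$ has an orthogonal
basis with norms $m_{1}, \ldots, m_{n}$, then Jacobi's product formula gives
\begin{equation}
\label{jacobi}
  \theta_{L}(z) = \prod_{i=1}^{n} \theta_{\Z}(m_{i} z)
  = \prod_{i=1}^{n} \frac{\eta(2m_{i}z)^{5}}{\eta(m_{i}z)^{2} \eta(4m_{i}z)^{2}},
\end{equation}
where $\eta(z) = q^{1/24} \prod_{j \geq 1} (1-q^{j})$. Hence $\theta_{L}$ has
no zero in $\H$. For odd determinant, this property characterizes such
lattices.

\begin{thm}
\label{zerofree}
An integral lattice of odd determinant has an orthogonal basis if and only if
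its theta series has no zero in $\H$.
\end{thm}

\begin{cor}
\label{hear}
Let $L$ and $L'$ be integral lattices with the same theta series. If $L'$ has
an orthogonal basis of vectors of odd norm, then $L \cong L'$.
\end{cor}

The parity hypothesis cannot be removed, as an example from the second lecture
of Conway's book \cite{Conway} shows. Let $L$ consist of the vectors in
$\Z^{6}$ that reduce modulo $2$ to a word of the code spanned by $110000$,
$101000$ and $111111$. This code has the same weight enumerator
$(X^{2}+Y^{2})^{3}$ as the code spanned by $110000$, $001100$ and $000011$, and
so $\theta_{L}(z) = \theta_{\Z}(2z)^{6}$. However, $L$ has two minimal vectors
of norm $2$ with inner product $1$, and therefore has no orthogonal basis.

Theorem~\ref{zerofree} leads to a criterion in terms of characteristic vectors
alone. For a positive integer $d$, let
\[
  L_{d} = \tfrac{1}{\sqrt{d}} \left( L \cap d L^{*} \right).
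\]
These integral lattices go back to Watson \cite{Watson}. If $L$ has level $N$,
then $L_{1} = L$ and $L_{N} = \sqrt{N} L^{*}$. For $d | N$ we put
\[
  g_{d} = \gcd(d, N/d), \qquad w(d) = \phi(g_{d})/g_{d},
\]
where $\phi$ is Euler's function.

\begin{thm}
\label{inequality}
Let $L$ be an integral lattice of rank $n$ and odd level $N$. Then
\[
  \sum_{d | N} w(d) \mu(L_{d}) \leq n \prod_{p | N} \left(1 + \frac{1}{p}\right),
\]
and equality holds if and only if $L$ has an orthogonal basis.
\end{thm}

For instance, when $n = 2$ and $N = 11$ the right hand side is $\frac{24}{11}$.
The left hand side is $\frac{12}{11} + \frac{12}{11}$ for the form
$X^{2} + 11Y^{2}$, and it is $\frac{4}{11} + \frac{4}{11}$ for the lattice
\eqref{eleven}, which lies in the same genus.

\begin{rem}
The case $N = 1$ is Elkies' theorem. Owens and Strle \cite{OS} bound the single
term $\mu(L)$. For odd determinant $D$ they prove that
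$\mu(L) \leq n - 1 + 1/D$, with equality only if $L$ has an orthogonal basis
with norms $1, \ldots, 1, D$. Analogues of Elkies' theorem for strongly modular
lattices of certain small levels are due to Nebe \cite{Nebe}, building on work
of Rains and Sloane \cite{RS}.
\end{rem}

\section{Background}

Hermite's inequality shows that a unimodular lattice of rank at most $4$ has a
non-zero vector of norm at most $(4/3)^{3/2} < 2$. A vector of norm $1$ in an
integral lattice generates an orthogonal summand, so every unimodular lattice
of rank $4$ is isometric to $\Z^{4}$. More generally, if $x$ generates
$L \cap \ell$, then
\begin{equation}
\label{splits}
  \ell \text{ splits } L \iff x \cdot y \in x^{2} \Z \text{ for all } y \in L.
\end{equation}
It is enough to test this on a basis. The same is true of the congruence
defining a characteristic vector, since $x \mapsto x^{2}$ is additive modulo
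$2$.

In our algorithms, $L$ is given by the integer Gram matrix of a basis
$v_{1}, \ldots, v_{n}$, and a vector $y \in L^{*}$ is recorded by the integers
$y \cdot v_{i}$. A lattice between $L$ and $L^{*}$ then becomes a subgroup of
$\Z^{n}$ of index at most $\det L$, so its Hermite normal form has entries at
most $\det L$. Hermite normal forms can be computed in polynomial time
\cite{KB}, and hence so can sums and duals of such lattices. The level of an
integral lattice is the least common denominator of the entries of its inverse
Gram matrix. We also need the following result.

\begin{thmnonum}[Adleman, Estes and McCurley \cite{AEM}]
There is a randomized algorithm which, given an odd positive integer $M$ and
integers $k$ and $m$ coprime to $M$, finds a solution of
$X^{2} - kY^{2} \equiv m \pmod{M}$ in expected polynomial time. The
factorization of $M$ is not required.
\end{thmnonum}

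Let $M_{k}(\Gamma_{0}(M))$ be the space of holomorphic modular forms of even
weight $k$ for $\Gamma_{0}(M)$. If $L$ is integral of rank $n$ and level $N$,
then $\sqrt{2} L^{4}$ is an even lattice of rank $4n$ with square determinant,
and the theorem of Hecke and Schoeneberg (see Section 4.9 of \cite{Miyake})
gives
\begin{equation}
\label{modular}
  \theta_{L}(z)^{4} \in M_{2n}(\Gamma_{0}(4N)).
\end{equation}

For each $C | M$, the group $\Gamma_{0}(M)$ has $\phi(\gcd(C,M/C))$ cusps $a/C$
with $\gcd(a,C) = 1$, each of width $h = M/\gcd(C^{2},M)$. If a non-zero
$f \in M_{k}(\Gamma_{0}(M))$ vanishes to order $\nu$ at such a cusp, then there
is a constant $A > 0$ with
\begin{equation}
\label{cusp}
  \left| f\left(\frac{a}{C} + it\right) \right| \sim
  A t^{-k} \exp\left( -\frac{2 \pi \nu}{h C^{2} t} \right)
  \quad \text{as } t \to 0^{+}.
\end{equation}
The valence formula says that the total number of zeros of $f$ modulo
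$\Gamma_{0}(M)$, including those at the cusps, is
$\frac{k}{12} [\SL_{2}(\Z) : \Gamma_{0}(M)]$. (See Chapter 3 of \cite{DS}. When
$4 | M$ there are no elliptic points.)

For $\gcd(a,C) = 1$, the transformation law for $\eta$ gives
\begin{equation}
\label{etaasymp}
  \left| \eta\left(\frac{a}{C} + it\right) \right| \sim
  (Ct)^{-1/2} \exp\left( -\frac{\pi}{12 C^{2} t} \right).
\end{equation}
By a formula of Ligozat \cite{Ligozat}, the order of
$\prod_{\delta | M} \eta(\delta z)^{r_{\delta}}$ at a cusp with denominator
$C | M$ is a positive multiple of
\begin{equation}
\label{ligozat}
  \sum_{\delta | M} \frac{\gcd(C,\delta)^{2}}{C \delta} \, r_{\delta}.
\end{equation}
To pass from the absence of zeros to a product formula, we use a theorem of
Rouse and Webb.

\begin{thmnonum}[Theorem 7 in \cite{RW} and its proof]
If $f \in M_{k}(\Gamma_{0}(M))$ has integer Fourier coefficients and no zero in
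$\H$, then $f(z) = c \prod_{\delta | M} \eta(\delta z)^{r_{\delta}}$ for some
integers $c$ and $r_{\delta}$.
\end{thmnonum}

\section{Proofs}

We begin by checking that the construction of $U$ behaves as claimed.

\begin{lem}
\label{construct}
Let $L$ be an integral lattice.
\begin{enumerate}
\item The process \eqref{step} stops at an integral lattice $K$, and the
congruence \eqref{ab} has a solution.
\item For every solution, $U = U(L,a,b)$ is unimodular. If $0 \leq a, b < N'$,
a basis of $U$ can be computed in deterministic polynomial time.
\item If $V$ is an orthogonal sum of subspaces $V_{i}$ and
$L = \bigoplus_{i} (L \cap V_{i})$, then
$U = \bigoplus_{i} (U \cap V_{i}^{4})$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $K$ is integral of level $N'$ and that $4 | N'$. For
$x, x' \in K$ and $y, y' \in K^{*}$ we have
\[
  \left(x + \tfrac{N'}{2} y\right) \cdot \left(x' + \tfrac{N'}{2} y'\right)
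  \equiv \tfrac{N'}{4} \, (N' y) \cdot y' \equiv 0 \pmod{\Z},
\]
because $N'y \in K$. Thus the new lattice in \eqref{step} is integral. It is
strictly larger than $K$, since $N'/2$ does not annihilate $K^{*}/K$. The
determinant therefore drops by a factor of at least $4$, and there are at most
$\log_{4} \det L$ steps. At each of them we have
$L \subseteq K \subseteq K^{*} \subseteq L^{*}$, so the final $K$ and its level
can be computed in polynomial time.

If $p$ is an odd prime, then $a^{2}$ and $-1-b^{2}$ each take $(p+1)/2$ values
modulo $p$, so they have a value in common. In a solution, $a$ and $b$ are not
both zero modulo $p$, and Hensel's lemma lifts it to any power of $p$. Modulo
$2$ we can take $(a,b) = (1,0)$. As $4 \nmid N'$, the Chinese remainder theorem
completes the proof of (1).

Let $x = (x_{j})$ and $y = (y_{j})$ lie in $U$. The inner product of two
vectors of $K^{*}$, taken modulo $\Z$, depends only on their classes modulo
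$K$. When we substitute \eqref{glue}, the terms involving $x_{1} \cdot y_{2}$
and $x_{2} \cdot y_{1}$ cancel, and we are left with
\[
  x \cdot y \equiv (1 + a^{2} + b^{2})(x_{1} \cdot y_{1} + x_{2} \cdot y_{2})
  \equiv 0 \pmod{\Z}.
\]
So $U$ is integral. It contains $K^{4}$ with index $[K^{*}:K]^{2} = (\det K)^{2}$,
and hence $\det U = (\det K)^{4}/(\det K)^{4} = 1$. A basis of $U$ is given by
\[
  (y,0,ay,by), \quad (0,y,by,-ay), \quad (0,0,x,0), \quad (0,0,0,x),
\]
where $y$ runs over a basis of $K^{*}$ and $x$ over a basis of $K$. This
proves (2).

For (3), consider the lattices that are the sum of their intersections with the
$V_{i}$. This class is closed under duals, sums and scalar multiples, so it
contains $K$ and $K^{*}$. It follows that an element of $V^{4}$ lies in
$(K^{*})^{4}$ and satisfies \eqref{glue} exactly when each of its projections
to the $V_{i}^{4}$ does.
\end{proof}

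We prove Theorem~\ref{criterion} first, since Theorems~\ref{conp} and
\ref{search} depend on it.

\begin{proof}[Proof of Theorem~\ref{criterion}]
Suppose that $x_{1}, \ldots, x_{n}$ is an orthogonal basis of $L$, and let
$V_{i} = \R x_{i}$. By Lemma~\ref{construct}, $U$ is the orthogonal sum of the
lattices $U_{i} = U \cap V_{i}^{4}$. These are integral of rank $4$, and the
product of their determinants is $1$. Each $U_{i}$ is therefore unimodular, and
so is isometric to $\Z^{4}$. Thus $U \cong \Z^{4n}$, which gives (1). A vector
of norm $1$ lies in a single $U_{i}$, so its components span $V_{i}$. This line
splits $L$, which gives (2).

Conversely, assume (1) and (2). By Elkies' theorem we have $U \cong \Z^{4n}$,
so the vectors of norm $1$ in $U$ span $V^{4}$. Their components span $V$, and
by (2) the space $V$ is spanned by lines that split $L$. Choose $n$ independent
lines $\ell_{1}, \ldots, \ell_{n}$ of this kind, and let $x_{i}$ generate
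$L \cap \ell_{i}$.

For $i \neq j$, the integer $x_{i} \cdot x_{j}$ is divisible by both
$x_{i}^{2}$ and $x_{j}^{2}$, by \eqref{splits}. If it were non-zero, we would
have $(x_{i} \cdot x_{j})^{2} \geq x_{i}^{2} x_{j}^{2}$, which is impossible
for independent vectors. So the $x_{i}$ are pairwise orthogonal, and every
$y \in L$ can be written as
\[
  y = \sum_{i=1}^{n} \frac{x_{i} \cdot y}{x_{i}^{2}} \, x_{i}.
\]
The coefficients are integers, again by \eqref{splits}. Hence the $x_{i}$ form
an orthogonal basis of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conp}]
Scale the Gram matrix so that $L$ is integral, and let $B$ be the largest of
the norms $v_{j}^{2}$.

If $L$ has an orthogonal basis $x_{1}, \ldots, x_{n}$, we use it as the
certificate. Each $x_{i}$ occurs with a non-zero integer coefficient in some
$v_{j}$, so $x_{i}^{2} \leq B$. The coordinates $x_{i} \cdot v_{j}$ are
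therefore at most $B$ in absolute value. The verifier checks that the $x_{i}$
lie in $L$, that they are pairwise orthogonal, and that the product of their
norms is $\det L$. Thus the problem is in $\NP$.

If $L$ has no orthogonal basis, the certificate is a triple $(a,b,u)$ with
$0 \leq a, b < N'$ and $u = (u_{1}, \ldots, u_{4}) \in (L^{*})^{4}$. The
verifier computes $K$ and $N'$, checks \eqref{ab}, computes a basis of
$U = U(L,a,b)$, and checks that $u \in U$. It then accepts if $u$ is a
characteristic vector of $U$ with $u^{2} < 4n$, or if $u^{2} = 1$ and the
$u_{j}$ do not span a line that splits $L$. All of this takes polynomial time,
by Lemma~\ref{construct} and \eqref{splits}.

Theorem~\ref{criterion} holds for every solution of \eqref{ab}, so some triple
is accepted if and only if $L$ has no orthogonal basis. An accepted $u$ has
norm less than $4n$, so its coordinates satisfy
$|u_{j} \cdot v_{i}| \leq \sqrt{4nB}$. The certificate thus has polynomial
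length, and the problem is in $\coNP$. The last assertion follows because
$\NP \cap \coNP$ is closed under polynomial time Turing reductions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{search}]
Scale $L$ to be integral, and compute $K$ and $N'$. The theorem of Adleman,
Estes and McCurley with $k = m = -1$ solves \eqref{ab} modulo the odd part of
$N'$. If $N'$ is even, combine this solution with $(1,0)$ modulo $2$. This is
the only step that uses randomness.

Now give a Gram matrix for $U = U(L,a,b)$ to the solver, and test whether the
answer is an orthonormal basis of $U$. (Such a basis has polynomial length by
the estimate in the previous proof, so longer answers can be discarded.) If the
test fails, then $U \not\cong \Z^{4n}$, and the first part of the proof of
Theorem~\ref{criterion} shows that $L$ has no orthogonal basis.

If the test succeeds, condition (1) of Theorem~\ref{criterion} holds, and the
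vectors of norm $1$ in $U$ are the $4n$ basis vectors and their negatives. We
check condition (2) on each of them. If it fails, there is no orthogonal basis.
If it holds, we choose $n$ independent lines among those found. By the second
part of the proof of Theorem~\ref{criterion}, generators of their intersections
with $L$ form an orthogonal basis.
\end{proof}

The results on theta series require three lemmas. The first describes
$\theta_{L}$ near a rational point.

\begin{lem}
\label{poisson}
Let $L$ be an integral lattice of rank $n$ and determinant $D$, and let $a$ and
$c \geq 1$ be integers. For $y \in L^{*}$ put
\[
  G(y) = (2c)^{-n} \sum_{x \in L/2cL} e^{\pi i (a x^{2} - x \cdot y)/c}.
\]
Then for $t > 0$ we have
\[
  \theta_{L}\left(\frac{a}{2c} + it\right) = D^{-1/2} (2t)^{-n/2}
  \sum_{y \in L^{*}} G(y) \exp\left( -\frac{\pi y^{2}}{8 c^{2} t} \right).
\]
The coefficients satisfy $|G(y)| \leq 1$, and they have the following
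properties.
\begin{enumerate}
\item If $a$ is odd and $G(y) \neq 0$, then $y^{2} \geq c \, \mu(L_{c})$.
\item If $a = c = 1$, then $G(y) = 1$ for characteristic $y$, and $G(y) = 0$
otherwise.
\item If $a$ is even, $c$ is odd and $\gcd(a,c) = 1$, then $G(0) \neq 0$. If
$a = 0$ and $c = 1$, then $G(0) = 1$.
\end{enumerate}
\end{lem}
\begin{proof}
Fourier inversion on $L/2cL$ gives
\[
  e^{\pi i a x^{2}/c} = \sum_{y \in L^{*}/2cL^{*}} G(y) e^{\pi i x \cdot y/c}.
\]
We multiply by $e^{-2 \pi t x^{2}}$, sum over $x \in L$, and apply the Poisson
summation formula
\[
  \sum_{x \in L} e^{2 \pi i x \cdot v} e^{-2 \pi t x^{2}}
  = D^{-1/2} (2t)^{-n/2} \sum_{u \in v + L^{*}} e^{-\pi u^{2}/(2t)}
\]
with $v = y/(2c)$. This gives the stated expansion.

Let $x_{0} \in L \cap cL^{*}$. Then $x \cdot x_{0} \in c\Z$ for all $x \in L$,
so replacing $x$ by $x + x_{0}$ in the definition of $G(y)$ multiplies the sum
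by $e^{\pi i (a x_{0}^{2} - x_{0} \cdot y)/c}$. If $G(y) \neq 0$, this factor
is $1$. When $a$ is odd, it follows that $x_{0} \cdot y/c$ is an integer
congruent to $x_{0}^{2}/c$ modulo $2$. In other words, $y/\sqrt{c}$ is a
characteristic vector of $L_{c}$, and this proves (1).

When $a = c = 1$, the summand is a character of $L/2L$, and it is trivial
precisely when $y$ is characteristic. This proves (2).

In case (3), the summand in $G(0)$ depends only on $x$ modulo $cL$, and
\[
  |G(0)|^{2} = c^{-2n} \sum_{x_{0} \in L/cL} e^{\pi i a x_{0}^{2}/c}
  \sum_{x \in L/cL} e^{2 \pi i a \, x \cdot x_{0}/c}.
\]
The inner sum is $c^{n}$ if $x_{0} \in cL^{*}$, and is zero otherwise. For
$x_{0} \in L \cap cL^{*}$ we have $a x_{0}^{2}/c \in 2\Z$. Hence
$|G(0)|^{2} = c^{-n} [L \cap cL^{*} : cL] > 0$. The last statement is clear.
\end{proof}

The second lemma explains the weights $w(d)$.

\begin{lem}
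\label{weights}
If $m | N$, then
\[
  \sum_{d | N} w(d) \frac{\gcd(d,m)^{2}}{dm} = \prod_{p | N} \left(1 + \frac{1}{p}\right).
\]
\end{lem}
\begin{proof}
Both sides factor over the primes dividing $N$, so we may take $N = p^{k}$ with
$k \geq 1$, and $m = p^{i}$. The left hand side is
$\sum_{j=0}^{k} w(p^{j}) p^{-|i-j|}$, where $w(p^{j}) = 1$ for $j = 0, k$ and
$w(p^{j}) = 1 - 1/p$ for $0 < j < k$. Expanding the first and last terms as
geometric series turns this into
\[
  \left(1 - \frac{1}{p}\right) \sum_{j \in \Z} p^{-|i-j|} = 1 + \frac{1}{p}.
  \qedhere
\]
\end{proof}

The third lemma is a classical fact about Delaunay cells, closely related to
the theorem of Danzer and Gr\"unbaum \cite{DG} on sets without obtuse angles.
We include a proof.

\begin{lem}
\label{box}
Let $\Lambda$ be a lattice of rank $n$ in a Euclidean space, let $c$ be a point
of that space, and let $P$ be the set of points of $\Lambda$ nearest to $c$.
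Then $|P| \leq 2^{n}$. If $|P| = 2^{n}$, then $\Lambda$ has an orthogonal basis
$e_{1}, \ldots, e_{n}$, and $P$ is a translate of
$\{ \sum_{i} \epsilon_{i} e_{i} : \epsilon_{i} \in \{0,1\} \}$.
\end{lem}
\begin{proof}
Distinct points of $P$ are incongruent modulo $2\Lambda$, since otherwise their
midpoint would be a lattice point nearer to $c$. So $|P| \leq 2^{n}$. Assume
that $|P| = 2^{n}$, so that $P$ meets every class modulo $2\Lambda$. We use
induction on $n$, the case $n = 0$ being trivial.

Let $x, x' \in P$ and $y \in \Lambda$. The pairs $\{x,x'\}$ and
$\{y, x+x'-y\}$ have the same midpoint, and the points of the second pair are
at least as far from $c$ as those of the first. The parallelogram law gives
$(2y - x - x')^{2} \geq (x'-x)^{2}$. Thus $x' - x$ has the least norm in its
class modulo $2\Lambda$.

Let $e$ be a shortest non-zero vector of $\Lambda$. Given $x \in P$, choose
$x' \in P$ with $x' \equiv x + e \pmod{2\Lambda}$. Then $(x'-x)^{2} \leq e^{2}$,
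so the norms of the two lattice vectors $(x' - x \pm e)/2$ have sum at most
$e^{2}$. One of them must vanish, and $x' = x \pm e$. Now if both $x$ and $x+e$
lie in $P$, then $(x - c) \cdot e = -e^{2}/2$. It follows that $P$ is the
disjoint union of
\[
  P_{0} = \{ x \in P : (x-c) \cdot e = -e^{2}/2 \}
\]
and $P_{0} + e$.

After a translation we may assume that $0 \in P_{0}$. Then $P_{0}$ is the set
of points of $\Lambda \cap e^{\perp}$ nearest to $c$. Since
$|P_{0}| = 2^{n-1}$, this lattice has rank $n-1$, and the induction hypothesis
applies to it. Therefore $P$ is the set of vertices of a box whose edges
$e_{1}, \ldots, e_{n-1}$ and $e_{n} = e$ are pairwise orthogonal vectors of
$\Lambda$.

Any point of $\Lambda$ can be moved into this box by an integer combination of
the $e_{i}$. By convexity, the resulting point is no farther from $c$ than the
vertices are, so it is itself a vertex. Hence the $e_{i}$ generate $\Lambda$.
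\end{proof}

We now use the product formula to count the shortest characteristic vectors.

\begin{proof}[Proof of Theorem~\ref{zerofree}]
One direction follows from \eqref{jacobi}. For the other, suppose that $L$ has
odd determinant $D$ and that $\theta_{L}$ has no zero in $\H$. The level $N$ of
$L$ is odd. By \eqref{modular} and the theorem of Rouse and Webb, the form
$f = \theta_{L}^{4} = 1 + O(q)$ can be written as
\[
  f(z) = \prod_{\delta | 4N} \eta(\delta z)^{r_{\delta}}.
\]
We will find three linear relations among the numbers
\[
  \alpha = \sum_{m | N} r_{m}, \qquad \beta = \sum_{m | N} r_{2m}, \qquad
  \gamma = \sum_{m | N} r_{4m}.
\]

Lemma~\ref{poisson} with $a = 0$ and $c = 1$ gives
$f(it) \sim D^{-2} (2t)^{-2n}$ as $t \to 0^{+}$. On the other hand,
\eqref{etaasymp} gives
$f(it) \sim e^{-\kappa/t} \prod_{\delta} (\delta t)^{-r_{\delta}/2}$ for some
real $\kappa$. Comparing the two, we find that $\kappa = 0$ and
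\begin{equation}
\label{atzero}
  \sum_{\delta | 4N} r_{\delta} = 4n, \qquad
  \prod_{\delta | 4N} \delta^{r_{\delta}} = 2^{4n} D^{4}.
\end{equation}
The first equation says that $\alpha + \beta + \gamma = 4n$. Since $D$ is odd,
the powers of $2$ in the second give $\beta + 2\gamma = 4n$.

Part (3) of Lemma~\ref{poisson}, with $a = 2$ and $c = d$, shows that $f$ does
not vanish at the cusp $1/d$ for any $d | N$. By \eqref{ligozat}, this means
that
\[
  \sum_{m | N} \frac{\gcd(d,m)^{2}}{dm}
  \left( r_{m} + \frac{r_{2m}}{2} + \frac{r_{4m}}{4} \right) = 0.
\]
We multiply by $w(d)$, sum over $d | N$, and apply Lemma~\ref{weights} to get
$4\alpha + 2\beta + \gamma = 0$. The three relations have the unique solution
$\alpha = \gamma = -8n$, $\beta = 20n$.

Next we look at the cusp $1/2$. Up to a factor of the form $e^{-\lambda/t}$,
formula \eqref{etaasymp} shows that $|\eta(\delta/2 + i \delta t)|$ is
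asymptotic to $(\delta t)^{-1/2}$ for even $\delta$, and to
$(2 \delta t)^{-1/2}$ for odd $\delta$. Together with \eqref{atzero}, this
gives
\[
  \left| f\left(\tfrac{1}{2} + it\right) \right| \sim
  2^{-\alpha/2} D^{-2} (2t)^{-2n} e^{-\kappa'/t}
\]
for some real $\kappa'$. Let $s$ be the number of characteristic vectors of $L$
of norm $\mu(L)$. Part (2) of Lemma~\ref{poisson} gives
\[
  f\left(\tfrac{1}{2} + it\right) \sim
  s^{4} D^{-2} (2t)^{-2n} e^{-\pi \mu(L)/(2t)}.
\]
Therefore $s^{4} = 2^{-\alpha/2} = 2^{4n}$, and $s = 2^{n}$.

Fix a characteristic vector $\xi$. The characteristic vector $\xi + 2y$ has
least norm exactly when $y$ is a point of $L^{*}$ nearest to $-\xi/2$. There
are $2^{n}$ such points, so $L^{*}$ has an orthogonal basis by Lemma~\ref{box}.
Its dual basis is an orthogonal basis of $L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hear}]
The relation $\theta_{L}(it) \sim (\det L)^{-1/2} (2t)^{-n/2}$ shows that $L$
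and $L'$ have the same rank and the same odd determinant. By \eqref{jacobi} and
Theorem~\ref{zerofree}, $L$ has an orthogonal basis. The first non-constant
term of $\prod_{i} \theta_{\Z}(m_{i} z)$ determines the least $m_{i}$. Dividing
by the corresponding factor and repeating, we recover all of the $m_{i}$. So
the two bases have the same norms, and $L \cong L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inequality}]
Let $f = \theta_{L}^{4} \in M_{2n}(\Gamma_{0}(4N))$, and let $d | N$. Since $N$
is odd, there are $\phi(2g_{d}) = \phi(g_{d})$ cusps $a/(2d)$, and each has
width $h = N/(d g_{d})$. The numerator $a$ is odd, so part (1) of
Lemma~\ref{poisson} gives
\[
  f\left(\frac{a}{2d} + it\right) =
  O\left( t^{-2n} \exp\left( -\frac{\pi \mu(L_{d})}{2dt} \right) \right)
  \quad \text{as } t \to 0^{+}.
\]
If $f$ has order $\nu$ at this cusp, the exponential factor in \eqref{cusp} is
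$\exp(-\pi \nu g_{d}/(2dNt))$. Hence $\nu \geq N \mu(L_{d})/g_{d}$, and the
cusps $a/(2d)$ with $d | N$ account for at least
\[
  N \sum_{d | N} w(d) \mu(L_{d})
\]
zeros of $f$. By the valence formula, the total number of zeros is
\[
  \frac{2n}{12} [\SL_{2}(\Z) : \Gamma_{0}(4N)]
  = nN \prod_{p | N} \left(1 + \frac{1}{p}\right).
\]
This proves the inequality. If equality holds, then $f$ has no zero in $\H$,
and $L$ has an orthogonal basis by Theorem~\ref{zerofree}.

Conversely, suppose that $L$ has an orthogonal basis with norms
$m_{1}, \ldots, m_{n}$. Each $m_{i}$ divides $N$, and $L_{d}$ has an orthogonal
basis with the odd norms $d m_{i}/\gcd(d,m_{i})^{2}$. The characteristic
vectors of $L_{d}$ are those with odd coordinates in the dual basis, so
\[
  \mu(L_{d}) = \sum_{i=1}^{n} \frac{\gcd(d,m_{i})^{2}}{d m_{i}}.
\]
Equality now follows from Lemma~\ref{weights}.
\end{proof}

\end{document}
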